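# Local equidistribution of Fekete points associated with an ample line bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinh, Ma and Nguyên bounded the global distance between a Fekete measure of order $p$ and the equilibrium measure. We prove a local estimate, valid at every point, on balls and on eccentric ellipsoids, for every weighted compact set with continuous equilibrium weight. For Hölder weights its error term is optimal at every scale down to $(\log p/p)^{1/2}$, where equidistribution can fail. For $\mathscr C^2$ data we reach the scale of the spacing between the points. This gives the speed $p^{-\gamma/2}$ on $\mathscr C^\gamma$ test functions for all $0<\gamma<2$, with no logarithm and no curvature assumption. For positive metrics and for strongly convex domains, it also gives the exact order $p^{-1/2}$ of the $\infty$-Wasserstein distance.

**Classification AMS:** 32U15 (32L05).

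**Keywords:** Fekete points, equilibrium measure, local law, Bergman measure, Koszul complex.

**Notation.** Let $X$ be a connected projective manifold of dimension $n$. Let $L$ be an ample line bundle on $X$, with a smooth metric $h_0$ whose Chern form $\omega_0$ is Kähler. We put $dd^c=\frac{i}{\pi}\partial\bar\partial$ and
$$N_p:=\dim H^0(X,L^p)=\frac{p^n}{n!}\int_X\omega_0^n+O(p^{n-1}).$$
For a section $s$ and a function $u$, write $|s|_u:=|s|e^{-u}$. The ball of center $0$ and radius $r$ in $\mathbb C^n$ is $\mathbb B_r$, and $\mathbb B:=\mathbb B_1$. The boundary of a set $K$ is $bK$.

Fix a finite atlas of $X$ whose charts are neighborhoods of $\overline{\mathbb B}_2$ and whose balls $\mathbb B_{1/2}$ cover $X$. An *ellipsoid* is a set $E=\Theta(\mathbb B)$ in one of these charts, where $\Theta$ is an invertible complex affine map. We write $rE:=\Theta(\mathbb B_r)$ and always require $5E\subset\mathbb B$. Put
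$$\|v\|_{\gamma,E}:=\|v\circ\Theta\|_{\mathscr C^\gamma},\qquad \beta_E:=dd^c|\Theta^{-1}|^2 .$$

For $\Lambda\ge1$, a continuous function $u$ is *$\Lambda$-tame* if $|u(x)-u(y)|\le\Lambda$ whenever $\operatorname{dist}(x,y)\le e^{-\Lambda}$. For such $u$ and holomorphic $f$, the submean inequality bounds $|f(x)|e^{-u(x)}$ by $e^{O(\Lambda)}$ times the $L^2$-norm of $fe^{-u}$ on a ball of radius $e^{-O(\Lambda)}$ about $x$. The same holds for sections of $L^p$ if $\Lambda\ge\log p$.

**Some remarks.** The constants $c,C$ and those implied by $\lesssim$ and $\asymp$ may change from line to line. They never depend on the degree, the ellipsoid or the Fekete configuration.

We use the Chern–Levine–Nirenberg inequality, the comparison principle, and the following fact (see [GZ]): for bounded p.s.h. functions $u\le u'$,
$$\mathbf 1_{\{u=u'\}}(dd^cu)^n\le (dd^cu')^n. \tag{0.1}$$

We also use the $L^2$-estimate of Hörmander and Demailly [D]. Suppose a line bundle on $X$ has a continuous metric whose curvature, added to that of $K_X^{-1}$, dominates a continuous positive $(1,1)$-form $\theta$. Then every $\bar\partial$-closed $(0,1)$-form $g$ with values in this bundle equals $\bar\partial w$ for some $w$ with $\int|w|^2\omega_0^n\lesssim\int|g|_\theta^2\,\omega_0^n$. For smooth semipositive metrics on $\mathcal O(m)\to\mathbb P^n$, the same holds for $(0,j)$-forms, $j\ge1$, with $\theta$ the Fubini–Study form.

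## 1. Introduction

Let $K\subset\mathbb C^n$ be compact and non-pluripolar. A Fekete configuration of order $p$ is a family of $\binom{n+p}{n}$ points of $K$ at which the Vandermonde determinant of the polynomials of degree at most $p$ has maximal modulus. Let $\mu_p$ be the uniform probability measure on it. Berman, Boucksom and Witt Nyström [BBW] proved that $\mu_p$ tends to the equilibrium measure $\mu_{\rm eq}$ of $K$. For domains with $\mathscr C^2$ boundary, Dinh, Ma and Nguyên [DMN] obtained the speed $p^{-\gamma/36+\epsilon}$ on $\mathscr C^\gamma$ test functions.

A global speed cannot describe the points in a region whose mass is below the global error. Our aim is to prove estimates whose error shrinks with the region. They improve the global speed as well. Here is a first example.

**Theorem 1.1.** *Let $K\subset\mathbb C^n$ be the closure of a bounded non-empty open set with $\mathscr C^2$ boundary. The following hold for every $p>1$, with constants independent of $p$.*

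*a) Let $a\in bK$ and $p^{-1}\log p\le t\le c^{-1}$. Let $E$ be the ellipsoid of center $a$ with semi-axis $t$ in the complex normal direction and $\sqrt t$ in the complex tangent directions. For $v$ supported in $E$,*
$$|\langle\mu_p-\mu_{\rm eq},v\rangle|\le c\,\|v\|_{2,E}\;t^n\,\frac{\log p}{pt}.$$

*b) For $0<\gamma<2$ and $v\in\mathscr C^\gamma(\mathbb C^n)$, we have $|\langle\mu_p-\mu_{\rm eq},v\rangle|\le c_\gamma\|v\|_{\mathscr C^\gamma}\,p^{-\gamma/2}$.*

We turn to the general setting. Let $K\subset X$ be compact and non-pluripolar, and let $\phi$ be a continuous function on $K$. Define
$$\psi=P_K\phi:=\sup\{u:\ u \text{ is }\omega_0\text{-p.s.h. and } u\le\phi\text{ on }K\}.$$
We assume throughout that this *equilibrium weight* is continuous. Put
$$T:=\omega_0+dd^c\psi,\qquad \mu_{\rm eq}:=T^n\Big/\int_X\omega_0^n .$$
The measure $\mu_{\rm eq}$ is carried by the contact set $S_0:=\{x\in K:\psi(x)=\phi(x)\}$, see [BB].

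A *Fekete configuration* $F_p=\{x_1,\dots,x_{N_p}\}\subset K$ maximizes $|\det(s_i(x_j))|e^{-p\sum\phi(x_j)}$, where $(s_i)$ is a basis of $H^0(X,L^p)$. Its uniform probability measure is $\mu_p$. As in [DMN], $\operatorname{dist}_\gamma(\mu,\mu')$ is the supremum of $|\langle\mu-\mu',v\rangle|$ over $\|v\|_{\mathscr C^\gamma}\le1$.

Two quantities govern the local error:
$$\tau(E):=\inf\Big\{\sup_{5E}|\varphi|:\ dd^c\varphi=T\text{ on }5E\Big\},$$
$$\epsilon_p:=\inf_{0<\delta\le1/p}\Big\{\frac{\log(1/\delta)}p+\sup_{\operatorname{dist}(x,y)\le\delta}|\psi(x)-\psi(y)|\Big\}.$$
We have $\mu_{\rm eq}(E)\lesssim\tau(E)^n$ and $\epsilon_p\to0$. If $\psi$ is Hölder continuous, then $\epsilon_p\asymp p^{-1}\log p$. The following is our main result.

**Theorem 1.2.** *Let $0<\gamma\le2$ and $\kappa\ge1$. For every $p>1$, every ellipsoid $E$ with semi-axes at least $p^{-\kappa}$, and every $v$ supported in $E$,*
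$$|\langle\mu_p-\mu_{\rm eq},v\rangle|\le c\,\|v\|_{\gamma,E}\;\epsilon_p^{\gamma/2}\big(\tau(E)+\epsilon_p\big)^{n-\gamma/2}.$$
*The constant $c$ depends only on $X,L,h_0$, the atlas, $\gamma,\kappa$ and a bound for $\|\psi\|_\infty$.*

Suppose that $\psi$ is Hölder continuous and that $E$ is a ball of radius $r$. Where $T\asymp\omega_0$, we have $\tau(E)\asymp r^2$, and equidistribution holds for $r\gg(\log p/p)^{1/2}$. At an interior point of an unweighted set $K\subset\mathbb R^n$, we have $\tau(E)\asymp r$ and $\mu_{\rm eq}(E)\asymp r^n$, and it holds for $r\gg\log p/p$. At unit scale, a partition of unity gives the following.

**Corollary 1.3.** *If $\psi$ is Hölder continuous, then $\operatorname{dist}_\gamma(\mu_p,\mu_{\rm eq})\lesssim(\log p/p)^{\gamma/2}$ for $0<\gamma\le2$.*

The hypotheses of the main theorem of [DMN] imply $\psi\in\mathscr C^{\alpha'}$. The exponent obtained there is $\gamma\alpha'/(24+12\alpha')$, up to logarithms.

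Theorem 1.2 is uniform over bounded sets of Hölder equilibrium weights. In this form it is optimal at every scale.

**Proposition 1.4.** *Let $K=X$ and $0<\alpha<2$. Let $p$ be large and let $E$ be a ball of radius $r\ge(\log p/p)^{1/2}$. There are a smooth $\omega_0$-p.s.h. weight $\phi$ with $\|\phi\|_{\mathscr C^\alpha}\le1$ and $\tau(E)\lesssim r^2$, a Fekete measure $\mu_p$ for $\phi$, and a function $v\ne0$ supported in $E$, such that for all $0<\gamma\le2$*
$$|\langle\mu_p-\mu_{\rm eq},v\rangle|\gtrsim\|v\|_{\gamma,E}\,(\log p/p)^{\gamma/2}\,r^{2n-\gamma}.$$

The situation changes at $\alpha=2$. We speak of *$\mathscr C^2$ data* when $\phi\in\mathscr C^2(X)$ and $K$ is the closure of a non-empty open set with $\mathscr C^2$ boundary. The case $K=X$ is included. For $0<\lambda\le1/2$ put
$$w_\lambda:=(1-\lambda)P_K\Big(\frac\phi{1-\lambda}\Big),\qquad S_\lambda:=\{x\in K:\ w_\lambda(x)=\phi(x)\}.$$
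We will see that $\mu_{\rm eq}(S_\lambda)\ge(1-\lambda)^n$.

For $a\in K$, choose a chart in which $a\in\mathbb B_{1/2}$. If $a\notin bK$, let $E(a,t)$ be the ball of center $a$ and radius $\sqrt t$. If $a\in bK$, let it be the ellipsoid described in Theorem 1.1. We call $(a,t,\lambda)$ *admissible* if
$$0<t\le t_*,\qquad t^{1/8}\le\lambda\le\tfrac12,\qquad a\in S_\lambda,$$
and either $a\in bK$ or $\operatorname{dist}(a,bK)\ge t^{1/8}$. Here $t_*$ is a small constant depending on the data.

**Theorem 1.5.** *Consider $\mathscr C^2$ data.*

*a) There is $c>0$ such that, if $(a,t,\lambda)$ is admissible, $pt\ge c$ and $v$ is supported in $E=E(a,t)$, then*
$$|\langle\mu_p-\mu_{\rm eq},v\rangle|\le c\,\|v\|_{2,E}\;t^n\,\frac{\log^n(pt/\lambda)}{pt}.$$

*b) For $0<\gamma<2$ we have $\operatorname{dist}_\gamma(\mu_p,\mu_{\rm eq})\lesssim p^{-\gamma/2}$. If $\mu_{\rm eq}$ charges the interior of $K$, then $\operatorname{dist}_\gamma(\mu_p,\mu_{\rm eq})\asymp p^{-\gamma/2}$.*

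Part a) is effective on ellipsoids containing a large but bounded number of points. The range of $\gamma$ in b) cannot be enlarged: the bound fails at $\gamma=2$, even for smooth data (Remark 3.4).

We can also control every point individually. Let $W_\infty(\mu,\mu')$ be the least $h$ such that $\mu$ and $\mu'$ have a coupling carried by pairs of points at distance at most $h$.

**Theorem 1.6.** *We have $W_\infty(\mu_p,\mu_{\rm eq})\asymp p^{-1/2}$ in each of the following cases.*

*a) $K=X$ with its Riemannian distance, $\phi\in\mathscr C^2(X)$ and $\omega_0+dd^c\phi>0$.*

*b) $K\subset\mathbb C^n$, $n\ge2$, is an unweighted smooth strongly convex body. The boundary $bK$, which carries both measures, is given the Carnot–Carathéodory distance of its complex tangent spaces.*

The closest earlier work is that of Lev and Ortega-Cerdà [LO], for $K=X$ with a smooth positive metric. They prove $\operatorname{dist}_1\asymp p^{-1/2}$ and count the points in a ball of radius $r$ with relative error $O(1/(r\sqrt p))$. In their setting, Theorem 1.5 a) gives essentially the square of this error for smooth test functions. This gain makes the sum over scales converge in Theorem 1.6.

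For weights in the plane, microscopic results are due to Ameur and Ortega-Cerdà [AO] and to Rota Nodari and Serfaty [RS]. Vu [V] and Ahn and Nguyen [AN] extended the estimate of [DMN] to generic submanifolds and to cuspidal sets. On Riemann surfaces, Wu [W] obtained $\operatorname{dist}_2\lesssim(\log p/p)^{1/2}$ for Hölder weights on $\mathscr C^2$ domains.

Our approach starts from an estimate for Bergman measures on $\mathbb P^n$ which is uniform in the weight. A Koszul complex reduces it to an average of derivatives of the energy. This avoids the square root lost in the concavity argument of [BBW, DMN]. We then move the Fekete points of $E$ to $\mathbb P^n$ and complete them to an interpolation set of degree about $p(\tau(E)+\epsilon_p)$. For $\mathscr C^2$ data, a barrier suppresses the influence of distant points and removes the factor $\log p$. Section 2 contains the analytic tools, and Section 3 the proofs of the results above.

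## 2. Bergman measures and equilibrium weight

In the first two subsections we work on $\mathbb P^n$, with the Fubini–Study form $\omega$ of mass $1$. Let $m\ge3$, $\mathcal P_m:=H^0(\mathbb P^n,\mathcal O(m))$, $n_m:=\dim\mathcal P_m$ and $\Lambda\ge\log m$. The norm dual to the $\mathscr C^2$-norm is denoted by $\|\cdot\|_*$. Constants depend only on $n$.

### 2.1. Variation of Bergman measures

Represent points of $\mathbb P^n$ by unit vectors. Fix $x$ and put $\delta(y):=1-|\langle y,x\rangle|^2$. For a real $\mathscr C^2$ function $v$, Taylor's formula gives a vector $\xi\perp x$ with $|\xi|\lesssim\|v\|_{\mathscr C^2}$ and
$$\big|v(y)-v(x)-\operatorname{Re}\big(\langle y,\xi\rangle\overline{\langle y,x\rangle}\big)\big|\lesssim\|v\|_{\mathscr C^2}\,\delta(y),\qquad |\langle y,\xi\rangle|^2\le|\xi|^2\delta(y). \tag{2.1}$$

The next proof compares two consecutive degrees, as is classical for Christoffel–Darboux kernels [Si]. Finski [F] also uses the link between variations of the Bergman measure and the kernel off the diagonal.

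**Proposition 2.1.** *Let $V$ be a finite-dimensional complex vector space and $\nu\ge\omega^n$ a finite measure. Let $|\cdot|_0,|\cdot|_1$ be bounded Borel Hermitian seminorms on the fibers of $\mathcal O(m)\otimes V$, with $|\cdot|_0^2+|\cdot|_1^2$ positive definite. Let $(f_j)$ be a basis of $\mathcal P_m\otimes V$ which is orthonormal for $\int|\cdot|_0^2d\nu$ and orthogonal for $\int|\cdot|_1^2d\nu$. Assume that each $\lambda_j:=\int|f_j|_1^2d\nu$ lies in $\{0\}\cup[e^{-\Lambda},e^\Lambda]$. Then*
$$\Big\|\sum_{\lambda_j>0}\big(|f_j|_0^2-\lambda_j^{-1}|f_j|_1^2\big)\nu\Big\|_*\lesssim\Lambda m^{n-1}\dim V .$$

*Proof.* The Bergman measure of $\nu$ and the metric $|\cdot|_0^2+e^t|\cdot|_1^2$ is
$$\mathscr B_t=\sum_j\frac{|f_j|_0^2+e^t|f_j|_1^2}{1+e^t\lambda_j}\,\nu .$$
The measure in the statement differs from $\mathscr B_{-2\Lambda}-\mathscr B_{2\Lambda}$ by at most $4e^{-\Lambda}n_m\dim V$ in total variation. So it is enough to prove $\|\frac{d}{dt}\mathscr B_t\|_*\lesssim m^{n-1}\dim V$.

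Fix $t$. Use the corresponding metric on $\mathcal O(m)\otimes V$ and the induced one on $\mathcal O(m+1)\otimes V$. The unit vector $x$ identifies their fibers over $x$. For a unit vector $e$ in this fiber, let $k\in\mathcal P_m\otimes V$ and $k^+\in\mathcal P_{m+1}\otimes V$ represent the functional $f\mapsto\langle f(x),e\rangle$ in the respective $L^2(\nu)$ products.

**Claim.** $\big|\int(v-v(x))|k|^2d\nu\big|\lesssim\|v\|_{\mathscr C^2}\big(\|k^+\|^2-\|k\|^2\big)$.

Put $I:=\int\delta|k|^2d\nu$ and $g:=\langle\cdot,x\rangle k$. Then $\|g\|^2=\|k\|^2-I$ and $\langle g,k^+\rangle=\|k\|^2$. Hence
$$I+\|g-k^+\|^2=\|k^+\|^2-\|k\|^2 .$$
The section $g':=\langle\cdot,\xi\rangle k$ vanishes at $x$, so it is orthogonal to $k^+$. Therefore
$$|\langle g',g\rangle|=|\langle g',g-k^+\rangle|\le|\xi|\,I^{1/2}\|g-k^+\|.$$
Integrating (2.1) against $|k|^2\nu$ proves the claim.

Choose a measurable orthonormal frame $(e_i(x))$ diagonalizing the $t$-derivative of the metric. The eigenvalues $a_i(x)$ lie in $[0,1]$. Let $k_{x,i},k^+_{x,i}$ correspond to $e_i(x)$. If $G_v$ is the Gram matrix for the measure $v\nu$, then $\langle\mathscr B_t,v\rangle=\operatorname{tr}(G_1^{-1}G_v)$. In a basis which is orthonormal at time $t$, the derivative of this trace is
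$$\operatorname{tr}\dot G_v-\operatorname{tr}(\dot G_1G_v)=\int\sum_ia_i(x)\Big[\int(v(x)-v)|k_{x,i}|^2d\nu\Big]d\nu(x).$$
We conclude by the claim and the identity
$$\int\sum_i\big(\|k_{x,i}^+\|^2-\|k_{x,i}\|^2\big)d\nu(x)=(n_{m+1}-n_m)\dim V .\qquad\square$$

### 2.2. Comparison with Monge–Ampère measures

Let $u$ be a continuous $m\omega$-p.s.h. function. For an orthonormal basis $(s_j)$ of $\mathcal P_m$ with respect to $\int|\cdot|_u^2\,\omega^n$, put
$$\mathscr B_m(u):=\sum_j|s_j|_u^2\,\omega^n,\qquad \mathscr R_m(u):=\mathscr B_m(u)-\frac{n_m}{m^n}(m\omega+dd^cu)^n .$$
By unitary invariance, $\mathscr B_m(0)=n_m\omega^n$.

Let $\mathcal L_m(u)$ be $-\frac12\log\det$ of the Gram matrix, for the weight $u$, of a basis orthonormal for the weight $0$. Its differential is $\mathscr B_m(u)$. Let $\mathcal E_m$ be the Monge–Ampère energy, normalized so that $\mathcal E_m(0)=0$ and $\mathcal L_m-\mathcal E_m$ has differential $\mathscr R_m$; see [BB]. The next lemma follows the geodesic method of Berndtsson [B2].

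**Lemma 2.2.** *If $u$ is smooth and $\Lambda$-tame, then $|\mathcal L_m(u)-\mathcal E_m(u)|\lesssim\Lambda m^n$.*

*Proof.* By continuity we may assume that $u$ is strictly $m\omega$-p.s.h. Let $u_t$ be the largest $m\omega$-p.s.h. function on $\mathbb P^n\times\{0<\operatorname{Re}t<1\}$ which is independent of $\operatorname{Im}t$ and has boundary values at most $0$ and $u$. By Chen [C], it is $\mathscr C^1$ up to the boundary, it attains these values, and $\mathcal E_m(u_t)$ is affine in $t$. Thus
$$\mathcal E_m(u)=n_m\int\dot u_0\,\omega^n .$$
Berndtsson's positivity theorem [B1], applied to $\mathcal O(m)=K_{\mathbb P^n}\otimes\mathcal O(m+n+1)$, shows that $\mathcal L_m(u_t)$ is convex. Its derivative at $0$ is also $n_m\int\dot u_0\,\omega^n$. So $\mathcal L_m(u)\ge\mathcal E_m(u)$.

For the converse, take a basis $(s_j)$ which is orthonormal for the weight $0$ and orthogonal for $u$, with norms $e^{-a_j}$. Then $\mathcal L_m(u)=\sum a_j$. The function
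$$g_t:=\tfrac12\log\Big(n_m^{-1}\sum e^{2a_j\operatorname{Re}t}|s_j|^2\Big)$$
is $m\omega$-p.s.h. on the product. We have $g_0=0$, and $g_1\le u+C\Lambda$ by the submean inequality. Hence $g_t-Ct\Lambda\le u_t$ for real $t$, and $\dot g_0\le\dot u_0+C\Lambda$. Integrating against $n_m\omega^n$ gives $\mathcal L_m(u)\le\mathcal E_m(u)+C\Lambda n_m$. $\square$

**Lemma 2.3.** *Let $u$ be smooth and $m\omega$-p.s.h. Let $v$ be smooth, with $\|v\|_{\mathscr C^2}$ below a small constant. Then*
$$\Big\|\sum_{k=0}^{n+1}(-1)^k\binom{n+1}k\mathscr R_{(k+1)m}(u+kmv)\Big\|_*\lesssim m^{n-1}\log m .$$

*Proof.* We first find $s\in\mathcal P_m\otimes\mathbb C^{n+1}$ with
$$m^{-C}\le|s|_{mv}\le m^C\quad\text{on }\mathbb P^n. \tag{2.2}$$
Since $v$ is small, (2.1) gives
$$\log|\langle y,x+\xi\rangle|\le\tfrac12\big(|\langle y,x+\xi\rangle|^2-1\big)\le v(y)-v(x).$$
So $|\langle\cdot,x+\xi\rangle^m|_{mv}$ is maximal at $x$. It follows that the density of $\mathscr B_m(mv)$ is at least $1$ everywhere. It is at most $m^C$ by the submean inequality.

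Take for the components of $s$ independent standard Gaussian vectors of $\mathcal P_m$, for the weight $mv$. With probability at least $1/2$, the function $|s|_{mv}$ is bounded by $m^C$. It is then $m^{C}$-Lipschitz, by Cauchy's estimates on balls of radius $1/m$. At a given point, the probability that $|s|_{mv}\le2\eta$ is $O(\eta^{2n+2})$. A net of mesh $\eta m^{-C}$ has $O((m^C/\eta)^{2n})$ points. A union bound, with $\eta$ a small enough power of $1/m$, gives (2.2).

Give $\mathcal V_k:=\mathcal O((k+1)m)\otimes\bigwedge^k\mathbb C^{n+1}$ the weight $u+kmv$, and put $\mathcal V_{-1}:=0$. Each $\mathcal V_k$ is a sum of semipositive line bundles. Consider the Koszul maps $s\wedge:\mathcal V_k\to\mathcal V_{k+1}$.

**Claim.** Every smooth $\bar\partial$-closed $(0,j)$-form $f$ with values in $\mathcal V_k$ and with $s\wedge f=0$ can be written $f=s\wedge g$, where $g$ is smooth, $\bar\partial$-closed, and $\|g\|_{L^2}\le m^C\|f\|_{L^2}$.

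We use Hörmander's method [H], by induction on $k$. For $k=0$ we have $f=0$. For $k\ge1$, let $g_0$ be the contraction of $f$ with $\bar s/|s|^2$. Then $s\wedge g_0=f$ and $s\wedge\bar\partial g_0=0$. By (2.2) and Cauchy's estimates, $g_0$ and $\bar\partial g_0$ have norms at most $m^C\|f\|_{L^2}$. By induction, $\bar\partial g_0=s\wedge h$ with $h$ closed. Solve $\bar\partial h'=h$ with the $L^2$-estimate, and take $g:=g_0-s\wedge h'$. This proves the claim.

Let $Z_k$ be the kernel of $s\wedge$ in $H^0(\mathcal V_k)$, and let $\mathscr Z_k$ be its Bergman measure. By the claim, $s\wedge$ maps $Z_k^\perp$ onto $Z_{k+1}$, with singular values in $[m^{-C},m^C]$. Apply Proposition 2.1 with $\nu=\omega^n$, $|f|_0=|f|$ and $|f|_1=|s\wedge f|$. It gives
$$\Big\|\binom{n+1}k\mathscr B_{(k+1)m}(u+kmv)-\mathscr Z_k-\mathscr Z_{k+1}\Big\|_*\lesssim m^{n-1}\log m .$$
Since $Z_0=Z_{n+2}=0$, the measures $\mathscr Z_k$ cancel in the alternating sum.

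Finally, $((k+1)m\omega+dd^c(u+kmv))^n$ is a polynomial of degree at most $n$ in $k$, so its alternating binomial sum vanishes. Its coefficient in $\mathscr R_{(k+1)m}$ is $-1/n!+O(1/m)$. The lemma follows. $\square$

**Theorem 2.4.** *If $u$ is $m\omega$-p.s.h. and $\Lambda$-tame, then $\|\mathscr R_m(u)\|_*\lesssim\Lambda m^{n-1}$.*

*Proof.* By convolution on the unitary group, we may assume that $u$ is smooth. Let $v$ be as in Lemma 2.3. Apply that lemma to $tv$, pair with $v$, and integrate over $t\in[0,1]$. The term $k=0$ is $\langle\mathscr R_m(u),v\rangle$. For $k\ge1$,
$$\int_0^1\langle\mathscr R_{(k+1)m}(u+tkmv),v\rangle\,dt=\frac1{km}\Big[\mathcal L_{(k+1)m}-\mathcal E_{(k+1)m}\Big]_{u}^{u+kmv}.$$
Both endpoint weights are $C\Lambda$-tame. By Lemma 2.2, this term is $O(\Lambda m^{n-1})$. $\square$

### 2.3. The equilibrium weight near contact points

We return to $X$ and consider $\mathscr C^2$ data. Let $\varrho$ be a $\mathscr C^2$ defining function of $K$, with $\varrho=-1$ if $K=X$. By [DMN, Theorem 2.7], the functions $\psi$ and $w_\lambda$ are of class $\mathscr C^{1/2}$.

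**Lemma 2.5.** *We have $\psi\le\phi+C\max(\varrho,0)$ on $X$, and $\mu_{\rm eq}\lesssim\omega_0^n$ on the interior of $K$. Moreover, $\mu_{\rm eq}(S_\lambda)\ge(1-\lambda)^n$.*

*Proof.* In a chart, each point of $bK$ lies on the boundary of a ball $B\subset K$ of fixed radius $r_0$. Let $y$ be its center. The function $\psi-\phi+C(|x-y|^2-r_0^2)$ is subharmonic and bounded on $2B$, and nonpositive on $bB$. Comparison with a radial harmonic function on $2B\setminus B$ gives $\psi-\phi\le C\operatorname{dist}(\cdot,B)$ there. This proves the first assertion.

On the interior of $K$ we have $\psi\le\phi$. Since $T^n$ is carried by $S_0$, (0.1) gives $T^n\le(C\omega_0+dd^c\phi)^n$ there.

The measure $((1-\lambda)\omega_0+dd^cw_\lambda)^n$ is carried by $S_\lambda$. We have $w_\lambda\le\psi$, with equality on $S_\lambda$. By (0.1), this measure is at most $\mathbf 1_{S_\lambda}T^n$. Comparing masses gives the last assertion. $\square$

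Fix an admissible triple $(a,t,\lambda)$. By a translation and a unitary map, choose coordinates $x$ centered at $a$, defined for $|x|\le1$, in which $E:=E(a,t)=A\mathbb B$. In the interior case, $A=\sqrt t\,\mathrm{Id}$. In the boundary case, $A=\operatorname{diag}(t,\sqrt t,\dots,\sqrt t)$ and $d\varrho(0)$ is a positive multiple of $d\operatorname{Re}x_1$. Put
$$R(x):=(1+|A^{-1}x|^2)^{1/2}.$$
Note that $R\le1/t$ for $|x|\le1/2$. The constants below are independent of $(a,t,\lambda)$.

**Proposition 2.6.** *There are a potential $\varphi$ of $T$ on $\{|x|<1\}$ and a continuous function $b$ on $X$ with the following properties.*

*a) For $z,z'\in\mathbb B_4$, we have $|\varphi(Az)|\lesssim t\log(1/\lambda)$ and $|\varphi(Az)-\varphi(Az')|\lesssim t\lambda^{-2}|z-z'|^{1/2}$.*

*b) The current $t^{-1}T+dd^cb$ is positive on $X$ and is $\gtrsim\beta_E$ on $4E$. Moreover, $|b|\lesssim1$ on $4E$, and $b=\log t$ outside $\{|x|<1/4\}$.*

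*c) If $x\in S_0$, $|x|\le1/3$ and $y=x+Az$ with $|z|\le R(x)^{-2}$, then*
$$\varphi(y)-\varphi(x)\le CtR(x)^2|z|,\qquad b(y)+\frac{\varphi(y)-\varphi(x)}t\le C\log\frac1\lambda-\log R(x).$$

*Proof.* Choose a smooth potential $\varphi_0$ of $\omega_0$ such that $q:=\phi+\varphi_0$ satisfies $q(0)=0$ and $dq(0)=0$. This only requires adding a bounded affine function to a fixed potential. Put $\varphi:=\psi+\varphi_0$. Since $a\in S_\lambda\subset S_0$, we have $\varphi(0)=0$.

**Step 1: translations.** For $x\in K$, $|x|\le1/2$ and $|z|\le12$, we claim that
$$\varphi(x+Az)\le q(x)+C|z|\big(t+\sqrt t\,|x|+t^{1/4}|x|^2\big). \tag{2.3}$$
By Lemma 2.5, $\varphi\le q+C\max(\varrho,0)$. Taylor's formula bounds the increment of $q$ by $C|z|(t+\sqrt t|x|)$. In the boundary case the same bound holds for the increment of $\varrho$, because $|d\varrho(0)Az|\lesssim t|z|$. In the interior case, $\max(\varrho(x+Az),0)\lesssim\sqrt t|z|$, and this term vanishes unless $|x|\gtrsim t^{1/8}$. This proves (2.3). The first inequality in c) follows, since $t+|x|^2\le tR(x)^2$.

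**Step 2: a quadratic barrier.** Fix $c_0>0$ with $\omega_0\ge4c_0\,dd^c|x|^2$. Define the continuous p.s.h. functions
$$\sigma_0:=w_\lambda+\varphi_0-4c_0\lambda|x|^2,\qquad \sigma(x):=\max_{|z|\le4}\sigma_0(x+Az).$$
We have $\sigma_0(0)=0$ and $\sigma_0\le\varphi-4c_0\lambda|x|^2$. Using (2.3) and $t^{1/4}\le t_*^{1/8}\lambda$, we get
$$0\le\sigma\le Ct\quad\text{on }4E, \tag{2.4}$$
$$\sigma(x+Az)\le q(x)-c_0\lambda|x|^2+Ct/\lambda\quad\text{for }x\in K,\ |x|\le\tfrac12,\ |z|\le1. \tag{2.5}$$
Since $\varphi\in\mathscr C^{1/2}$, the translations defining $\sigma$ change $\varphi$ by $O(t^{1/4})$. Therefore
$$\sigma\le\varphi-c_0\lambda/16\quad\text{on }\Sigma:=\{\tfrac14\le|x|\le\tfrac12\}. \tag{2.6}$$

**Step 3: proof of a).** We localize the classical translation argument for envelopes. Fix $|z|\le8$, put $\theta:=C_1|z|^{1/2}/\lambda$, and consider the p.s.h. function
$$G(x):=\frac{\varphi(x+Az)+\theta\sigma(x)-C_2\theta t/\lambda}{1+\theta},\qquad |x|\le\tfrac12 .$$
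Take $C_1$ and then $C_2$ large. By (2.3) and (2.5), $G\le q$ on $K$. By (2.6) and $\varphi\in\mathscr C^{1/2}$, $G\le\varphi$ on $\Sigma$. So $\max(G,\varphi)-\varphi_0$, extended by $\psi$, is a competitor in the definition of $\psi$. Hence $G\le\varphi$.

On $4E$ we have $\sigma\ge0$ and $\varphi\le Ct$. It follows that
$$\varphi(x+Az)-\varphi(x)\le Ct\lambda^{-2}|z|^{1/2}\quad\text{for }x\in4E,\ |z|\le 8. \tag{2.7}$$

It remains to bound $\varphi(x)$ from below for $x\in4E$. The function $M(r):=\max_{|z|\le r}\varphi(x+Az)$ is convex in $\log r$. We have $M(4)\ge\varphi(0)=0$, and $M(8)\le Ct$ by (2.3) at the origin. Thus $M(\lambda^4)\ge-Ct\log(1/\lambda)$. By (2.7), $\varphi(x)\ge M(\lambda^4)-Ct$.

**Step 4: construction of $b$.** In the boundary case put $\zeta(x):=c_1\lambda^2x_1/t$, with $c_1>0$ small. In the interior case put $\zeta:=0$. Define
$$Q:=\int_0^1e^{s\zeta}ds,\qquad \Gamma:=\frac\lambda t\,\sigma+2\log|Q|+\log R .$$
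The function $\Gamma$ is p.s.h. On $4E$ it is bounded, by (2.4), and $dd^c\Gamma\gtrsim\beta_E$. We will use
$$|Q|\lesssim\frac{e^{\max(\operatorname{Re}\zeta,0)}}{1+|\zeta|},\qquad \lambda^2R(x)\lesssim(1+|\zeta(x)|)\Big(1+\frac{\lambda|x|}{\sqrt t}\Big).$$
In the boundary case, $\operatorname{Re}x_1\le C|x|^2$ on $K$. So for small $c_1$, and for $x,z$ as in (2.5),
$$\Gamma(x+Az)-\frac\lambda tq(x)\le C-\frac{c_0\lambda^2|x|^2}{2t}-2\log(1+|\zeta(x)|)+\log R(x)\le C\log\frac1\lambda-\log R(x). \tag{2.8}$$
On $\Sigma$, (2.6) and $\lambda^2/t\ge t^{-3/4}$ give $\Gamma-\frac\lambda t\varphi\le\log t$, provided $c_1$ and $t_*$ are small. We can therefore define
$$b:=\max\Big(\Gamma-\frac\lambda t\varphi,\ \log t\Big)\ \text{ on }\{|x|\le\tfrac12\},\qquad b:=\log t\ \text{ elsewhere}.$$
Then $\frac\lambda tT+dd^cb\ge0$. By a), $\frac\lambda t\varphi$ is bounded on $4E$, so the first term realizes the maximum there. This proves b).

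Let $x,y$ be as in c). Then $q(x)=\varphi(x)$, $\varphi(y)-\varphi(x)\le Ct$ and $\log t\le-\log R(x)$. Together with (2.8), these give the second inequality in c). $\square$

## 3. Equidistribution of Fekete points

### 3.1. Interpolation sets in projective space and in a ball

**Proposition 3.1.** *Let $u$ be $m\omega$-p.s.h. and $\Lambda$-tame on $\mathbb P^n$, with $m\ge 3$ and $\Lambda\ge\log m$. Let $F$ be a set of $n_m$ points such that $\sup|s|_u\le e^\Lambda\max_F|s|_u$ for all $s\in\mathcal P_m$. Then, for $0<\gamma\le2$,*
$$\Big|\sum_{x\in F}v(x)-\frac1{n!}\int v\,(m\omega+dd^cu)^n\Big|\lesssim\|v\|_{\mathscr C^\gamma}\,\Lambda^{\gamma/2}m^{n-\gamma/2}.$$

*Proof.* Apply Proposition 2.1 with $V=\mathbb C$, $\nu=\omega^n+\sum_F\delta_x$, $|\cdot|_0=\mathbf 1_{\mathbb P^n\setminus F}|\cdot|_u$ and $|\cdot|_1=\mathbf 1_F|\cdot|_u$. By the hypothesis and the submean inequality, all $\lambda_j$ lie in $[e^{-C\Lambda},e^{C\Lambda}]$. The weighted values of the sections $\lambda_j^{-1/2}f_j$ on $F$ form a square unitary matrix. So $\sum\lambda_j^{-1}|f_j|_1^2\,\nu=\sum_F\delta_x$, and
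$$\Big\|\mathscr B_m(u)-\sum_F\delta_x\Big\|_*\lesssim\Lambda m^{n-1}.$$
Theorem 2.4 now gives the case $\gamma=2$.

Both measures in the statement have mass $O(m^n)$. For $\gamma<2$ we may therefore assume $\Lambda\le m$, and regularize $v$ at the scale $(\Lambda/m)^{1/2}$. $\square$

**Proposition 3.2.** *Let $u$ be p.s.h. and $\Lambda$-tame on $\mathbb B_4$, with $|u|\le M$ and $\Lambda\ge\log(3+M)$. Let $F\subset\mathbb B_2$ have at most $e^\Lambda$ points. Assume the following.*

*a) For each $x\in F$ there is a holomorphic function $\ell_x$ on $\mathbb B_4$, vanishing on $F\setminus\{x\}$, with $\ell_x(x)=e^{u(x)}$ and $|\ell_x|\le e^{u+\Lambda}$.*

*b) Every polynomial $f$ vanishing on $F$ satisfies $\sup_{\mathbb B}|f|e^{-u}\le e^\Lambda\sup_{\mathbb B_2\setminus\mathbb B}|f|e^{-u}$.*

*Then, for $0<\gamma\le2$ and $v$ supported in $\mathbb B$,*
$$\Big|\sum_{x\in F}v(x)-\frac1{n!}\int v\,(dd^cu)^n\Big|\lesssim\|v\|_{\mathscr C^\gamma}\,\Lambda^{\gamma/2}(M+\Lambda)^{n-\gamma/2}.$$

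*Proof.* We first extend the weight. Let $m:=\lceil C_1(M+\Lambda)\rceil$ with $C_1$ large, and put
$$g(z):=\frac m2\log\frac{1+|z|^2}7 .$$
Then $g\le-m/6$ on $\mathbb B_2$ and $g\ge m/6$ outside $\mathbb B_3$. So $U:=\max(u,g)$ equals $u$ on $\mathbb B_2$, and extends by $g$ to $\mathbb C^n$. The function $\tilde u:=U-\frac m2\log(1+|z|^2)$ extends to an $m\omega$-p.s.h. function on $\mathbb P^n$. It is $\Lambda'$-tame for $\Lambda':=C(\Lambda+\log C_1)$, where $C$ is independent of $C_1$. For a polynomial $P\in\mathcal P_m$ we have $|P|_{\tilde u}=|P|e^{-U}$.

Next we interpolate on $F$. Let $\chi$ be a cutoff function supported in $\mathbb B_4$ and equal to $1$ on $\mathbb B_3$. On the support of $\bar\partial\chi$ we have $U-u\ge m/6-M$. So we can solve $\bar\partial w_x=\ell_x\bar\partial\chi$ in $\mathcal O(m)$, with $L^2$-norm $\lesssim e^{\Lambda+M-m/6}$ for the weight $\tilde u$. The submean inequality gives, for large $C_1$,
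$$|w_x|_{\tilde u}\le e^{C\Lambda'+M-m/6}\le\tfrac12e^{-\Lambda}\quad\text{on }\mathbb B_2 .$$
Fix such a $C_1$. The sections $P_x:=\chi\ell_x-w_x$ lie in $\mathcal P_m$, and $|P_x|_{\tilde u}\le e^{C\Lambda}$ by the submean inequality. The matrix $(P_x(y)e^{-u(y)})_{x,y\in F}$ is within $1/2$ of the identity as an operator on $\ell^\infty$. Hence any data on $F$ are interpolated by some $P'\in\mathcal P_m$ with
$$\sup|P'|_{\tilde u}\le e^{C\Lambda}\max_F|P'|_{\tilde u}. \tag{3.1}$$

Finally we complete $F$. The space $H:=\{P\in\mathcal P_m:P|_F=0\}$ has dimension $n_m-\#F$. Let $F'$ be a Fekete configuration for $H$ on the compact set $\mathbb P^n\setminus\mathbb B$, with weight $\tilde u$. Its determinant is non-zero, so $F'$ is disjoint from $F$. Its Lagrange sections have norm at most $1$ on $\mathbb P^n\setminus\mathbb B$. By b),
$$\sup|P|_{\tilde u}\le e^\Lambda n_m\max_{F'}|P|_{\tilde u}\quad\text{for }P\in H. \tag{3.2}$$

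Write any $P\in\mathcal P_m$ as $P'+(P-P')$, where $P'$ is as in (3.1) and $P-P'\in H$. By (3.1) and (3.2), the set $F\cup F'$ satisfies the hypothesis of Proposition 3.1 with $C\Lambda$ in place of $\Lambda$. Since $v$ vanishes on $F'$ and $U=u$ on $\mathbb B$, the result follows. $\square$

### 3.2. Main estimates on ellipsoids

For $x\in F_p$, let $\ell_x\in H^0(X,L^p)$ vanish on $F_p\setminus\{x\}$ and satisfy $|\ell_x(x)|_{p\phi}=1$. By the maximality of $F_p$, we have $|\ell_x|_{p\phi}\le1$ on $K$. So $p^{-1}\log|\ell_x|\le\psi$ on $X$. Since $\psi\le\phi$ on $K$, it follows that $F_p\subset S_0$ and
$$\sup_X|\ell_x|_{p\psi}=|\ell_x(x)|_{p\psi}=1,\qquad \sup_X|s|_{p\psi}\le\sum_{x\in F_p}|s(x)|_{p\psi}\quad\text{for } s\in H^0(X,L^p). \tag{3.3}$$

Fix $p_0$ such that $L^{p_0}\otimes K_X^{-1}$ has curvature at least $\omega_0$. Our estimates are trivial for bounded $p$, so we assume $p>p_0$. Given an ellipsoid $E$ and a continuous function $b$ on $X$, define for sections $w$ of $L^p$
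$$\|w\|_b^2:=\frac1{\operatorname{vol}(E)}\int_X|w|_{p\psi}^2\,e^{-2b}\,\omega_0^n .$$

**Lemma 3.3.** *Let $\varphi$ be a potential of $T$ on $4E$ with $|\varphi|\le\tau\lesssim1$, and let $\Lambda\ge\log(3+p\tau)$. Assume the following.*

*a) The function $u:=p\varphi\circ\Theta$ is $\Lambda$-tame, and $\#(F_p\cap3E)\le e^\Lambda$.*

*b) The current $\omega_0+(p-p_0)T+dd^cb$ dominates $\omega_0$ on $X$ and $e^{-\Lambda}\beta_E$ on $4E$. Moreover, $|b|\le\Lambda$ on $4E$.*

*c) We have $\sum_{x\in F_p\setminus3E}|w(x)|_{p\psi}\le e^\Lambda\|w\|_b$ for every $w$ holomorphic outside $\overline{2E}$.*

*Then, for $0<\gamma\le2$ and $v$ supported in $E$,*
$$|\langle\mu_p-\mu_{\rm eq},v\rangle|\lesssim\|v\|_{\gamma,E}\,(\Lambda/p)^{\gamma/2}(\tau+\Lambda/p)^{n-\gamma/2}.$$

*Proof.* Choose a holomorphic frame $\mathbf e$ of $L$ on $4E$ with $|\mathbf e|_\psi=e^{-\varphi}$. Sections of $L^p$ on $4E$ become functions on $\mathbb B_4$, with weight $u$. We check the hypotheses of Proposition 3.2 for $F:=\Theta^{-1}(F_p\cap2E)$, with $C\Lambda$ in place of $\Lambda$. The first one follows from (3.3).

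For the second, let $f$ be a polynomial vanishing on $F$, with $|f|e^{-u}\le1$ on $\mathbb B_2\setminus\mathbb B$. Let $\chi$ be a cutoff function supported in $\mathbb B_2$ and equal to $1$ on $\mathbb B_{3/2}$. Then $g:=\chi f$ is a smooth section of $L^p$ on $X$. It vanishes on $F_p$, and $|g|_{p\psi}\le1$ outside $E$.

By b) and the $L^2$-estimate for the weight $(p-p_0)\psi+b$, there is $w$ with $\bar\partial w=\bar\partial g$ and $\|w\|_b\le e^{C\Lambda}$. The section $s:=g-w$ is holomorphic. The submean inequality gives
$$|w|_{p\psi}\le e^{C\Lambda}\ \text{ on }\tfrac54E,\qquad |s|_{p\psi}\le e^{C\Lambda}\ \text{ on }3E\setminus\tfrac54E .$$
Since $s=-w$ on $F_p$, assumptions a) and c) yield $\sum_{F_p}|s|_{p\psi}\le e^{C\Lambda}$. By (3.3), $|s|_{p\psi}\le e^{C\Lambda}$ on $X$. Hence $|f|e^{-u}=|s+w|_{p\psi}\le e^{C\Lambda}$ on $\mathbb B$, as required.

Apply Proposition 3.2 and divide by $N_p$. We have $p^nT^n/n!=(N_p+O(p^{n-1}))\mu_{\rm eq}$. The resulting extra error is $O(p^{-1}\tau^n\|v\|_\infty)$ by the Chern–Levine–Nirenberg inequality, and it is absorbed in the stated bound. $\square$

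**End of the proof of Theorem 1.2.** Choose a potential $\varphi$ on $5E$ with $|\varphi|\le\tau(E)+1/p\lesssim1$. The difference $\varphi-\psi$ is a fixed smooth function plus a bounded pluriharmonic function on $5E$. So $(\varphi-\psi)\circ\Theta$ is $C$-Lipschitz on $\mathbb B_4$. By the definition of $\epsilon_p$, we have $p\epsilon_p\ge\log p$, and both $p\psi$ and $p\varphi\circ\Theta$ are $Cp\epsilon_p$-tame.

Apply Lemma 3.3 with $b=0$ and $\Lambda$ a large multiple of $p\epsilon_p$. Condition a) holds since $N_p\lesssim p^n$. Condition b) holds since $\beta_E\lesssim p^{2\kappa}\omega_0$. Points outside $3E$ are at distance $\gtrsim p^{-\kappa}$ from $2E$, so c) follows from the submean inequality. $\square$

**Proof of Theorem 1.5 a).** Take $\varphi$ and $b$ from Proposition 2.6, and put $k:=9n$. We apply Lemma 3.3 to the function $kb$, with
$$\tau=Ct\log(1/\lambda),\qquad \Lambda=C\log(pt/\lambda).$$
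Tameness follows from Proposition 2.6 a). For large $pt$ we have $p-p_0\ge k/t$, so condition b) follows from Proposition 2.6 b). It remains to count points and to verify c).

Let $x\in F_p$ with $|x|\le1/3$. Put $\eta_x:=(ptR(x)^2)^{-1}$ and $D_x:=x+\eta_xA\mathbb B$. By Proposition 2.6 c), we have on $D_x$
$$p(\varphi-\varphi(x))\le C,\qquad p(\varphi-\varphi(x))+kb\le C\log(1/\lambda)-k\log R(x). \tag{3.4}$$
By (3.3) and the first inequality, the function representing $\ell_x$ is bounded on $D_x$ by a constant times its modulus at $x$. By the Schwarz lemma, $x+c\eta_xA\mathbb B$ contains no other Fekete point. Comparing volumes, we get for $\rho\ge1$
$$\#\{x\in F_p:\ |x|\le\tfrac13,\ R(x)\le\rho\}\lesssim(pt\rho^3)^{2n}. \tag{3.5}$$
This completes the verification of a).

Let $w$ be holomorphic outside $\overline{2E}$. If $x\notin3E$, the submean inequality on $D_x$ and (3.4) give
$$|w(x)|_{p\psi}\lesssim\eta_x^{-n}\lambda^{-C}R(x)^{-k}\|w\|_{kb}.$$
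By (3.5), the points with $R(x)\asymp2^j$ contribute $\lesssim(pt)^{3n}\lambda^{-C}2^{j(8n-k)}\|w\|_{kb}$. This is summable in $j$.

Near the Fekete points outside $\{|x|\le1/3\}$, we have $b=\log t$. Use the submean inequality on balls of radius $p^{-2}$, on which $p\psi$ has bounded oscillation. These points contribute
$$\lesssim N_p\,p^{2n}t^k\|w\|_{kb}\lesssim(pt)^{3n}\|w\|_{kb}.$$
So c) holds. Lemma 3.3 with $\gamma=2$ gives the error $(\Lambda/p)(\tau+\Lambda/p)^{n-1}\lesssim t^n\Lambda^n/(pt)$. $\square$

### 3.3. Proofs of the remaining results and further remarks

Put $\nu_p:=\mu_p-\mu_{\rm eq}$ and $\varepsilon(s):=s^{-1}\log^ns$. We use the scales $t_k:=4^kC_0/p$ for $0\le k\le k_1$. Here $C_0$ is a large constant, and $k_1$ is chosen so that $t_{k_1}$ is comparable to a small fixed constant.

We need partitions of unity adapted to the ellipsoids. Let $a,a'\in bK$, and suppose that $E(a,t)$ and $E(a',t)$ meet. Since $\partial\varrho$ is Lipschitz, the complex tangent spaces at $a$ and $a'$ differ by $O(\sqrt t)$. Hence the transition maps between the parametrizations of the two ellipsoids are uniformly bounded in $\mathscr C^2$ on bounded sets. The same is clear for two balls.

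Let $S$ be a subset of $bK\cup\{x\in K:\operatorname{dist}(x,bK)\ge t^{1/8}\}$. Choose a maximal family $E_i=E(a_i,t)$, with $a_i\in S$, such that the sets $cE_i$ are disjoint, where $c$ is small. Then the sets $\frac12E_i$ cover $S$, and the $E_i$ have bounded overlap. Their number is $O(t^{-n})$. Indeed, each interior ball $cE_i$ has volume $\asymp t^n$, and each boundary ellipsoid $cE_i$ cuts out an area $\gtrsim t^n$ on $bK$.

Take bump functions $\tilde\chi_i$ adapted to $E_i$ and equal to $1$ on $\frac12E_i$. Put $\chi_i:=\tilde\chi_i/\Xi(\sum\tilde\chi_j)$, where $\Xi$ is smooth, $\Xi(s)\ge\max(s,\frac12)$, and $\Xi(s)=s$ for $s\ge1$. Then
$$\|\chi_i\|_{2,E_i}\lesssim1,\qquad\chi_i\gtrsim1\text{ on }\tfrac12E_i,\qquad\sum\chi_i\le1\text{ with equality on }S. \tag{3.6}$$

**Proof of Theorem 1.5 b).** Let $t=t_k$. We first show that
$$|\langle\nu_p,v\rangle|\lesssim\varepsilon(pt)\quad\text{if }\ \|v\|_{\mathscr C^j}\le t^{-j/2}\text{ for }j=0,1,2. \tag{3.7}$$
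If $pt\ge t^{-1/8}$, then $p\le(pt)^9$, and (3.7) follows from Corollary 1.3.

Otherwise put $\lambda:=1/(pt)\ge t^{1/8}$. Let $S$ be the set of points $a$ such that $(a,t,\lambda)$ is admissible. By Lemma 2.5, $\mu_{\rm eq}(X\setminus S)\lesssim\lambda$. Take $\chi_i$ as in (3.6), and put $\chi:=\sum\chi_i$. Summing part a) over the $O(t^{-n})$ ellipsoids gives
$$|\langle\nu_p,\chi v\rangle|+|\langle\nu_p,\chi\rangle|\lesssim\varepsilon(pt).$$
Since both measures have mass $1$, we also get
$$\langle\mu_p,1-\chi\rangle=\langle\mu_{\rm eq},1-\chi\rangle-\langle\nu_p,\chi\rangle\lesssim\varepsilon(pt).$$
This bounds $\langle\nu_p,(1-\chi)v\rangle$ and proves (3.7).

Now let $\|v\|_{\mathscr C^\gamma}\le1$. Choose regularizations $v_k$ with $\|v-v_k\|_\infty\lesssim t_k^{\gamma/2}$ and $\|v_k\|_{\mathscr C^2}\lesssim t_k^{\gamma/2-1}$. Write
$$v=(v-v_0)+\sum_{k<k_1}(v_k-v_{k+1})+v_{k_1}.$$
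By (3.7), and since $\gamma<2$,
$$|\langle\nu_p,v\rangle|\lesssim t_0^{\gamma/2}+\sum_kt_k^{\gamma/2}\varepsilon(pt_k)\lesssim p^{-\gamma/2}.$$

For the lower bound, put $\delta:=cp^{-1/2}$. Take $0\le\chi\le1$ with $\|\chi\|_{\mathscr C^\gamma}\lesssim\delta^{-\gamma}$, vanishing on $F_p$ and equal to $1$ outside the $\delta$-neighborhood of $F_p$. By Lemma 2.5, this neighborhood carries at most $Cc^{2n}$ of the mass of $\mu_{\rm eq}$ in the interior of $K$. For small $c$, we obtain $|\langle\nu_p,\chi\rangle|\gtrsim1$. $\square$

**Proof of Theorem 1.1.** Take $X=\mathbb P^n$, $L=\mathcal O(1)$, and $\phi=-\frac12\log(1+|x|^2)$ near $K$. Then b) is a case of Theorem 1.5 b). Near $K$, the function $\psi-\phi$ is the pluricomplex Green function of $K$. It is a nonnegative potential of $T$, and it is $O(t)$ on $5E$ by Lemma 2.5. So a) follows from Theorem 1.2. $\square$

**Proof of Theorem 1.6.** Put $Y:=X$ in case a) and $Y:=bK$ in case b). In case b), $F_p\subset Y$ by the maximum principle for $\ell_x$, and $T=0$ on the interior of $K$.

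We first check that $Y\subset S_\lambda$ for a fixed small $\lambda$. This is clear in case a). In case b), let $a\in bK$. There is a ball containing $K$, with fixed radius $r_0$ and some center $y$, whose boundary passes through $a$. The affine function $f(x):=\frac12(1+r_0^{-2}\langle x-y,a-y\rangle)$ satisfies $f(a)=1$ and $\log|f|\le-c|x-a|^2$ on $K$. Let $g$ be the affine function $e^{\phi(a)}(1+2\partial\phi(a)(x-a))$, so that $\log|g|\le\phi+C|x-a|^2$ on $K$. For small $\lambda$, the function
$$\tfrac12\log|f|+\lambda\log|g|-\tfrac{1-\lambda}2\log(1+|x|^2)$$
is $(1-\lambda)\omega_0$-p.s.h. on $\mathbb P^n$. It is at most $\phi$ on $K$, with equality at $a$. So $a\in S_\lambda$.

Next we show that, for $a\in Y$ and small $t$,
$$\mu_{\rm eq}\big(\tfrac12E(a,t)\big)\asymp t^n . \tag{3.8}$$
The upper bound follows from Proposition 2.6 a). For the lower bound, put $\psi':=\psi+t(b+C)$, with $C$ so large that $\psi'>\psi$ on $E=E(a,t)$. The comparison principle and Proposition 2.6 b) give
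$$\int_{\{\psi<\psi'\}}T^n\ge\int_E(\omega_0+dd^c\psi')^n\gtrsim t^n .$$
By Proposition 2.6 b) and c), the set $S_0\cap\{\psi<\psi'\}$ lies in a fixed dilate of $E$. Dividing $t$ by a constant gives (3.8).

The set $Y\cap E(a,t)$ is comparable to the metric ball of radius $\sqrt t$. In case b) this is the ball-box theorem [NSW]. So balls of radius $r$ have $\mu_{\rm eq}$-mass $\asymp r^{2n}$, and $\mu_{\rm eq}$ is comparable to the smooth volume of $Y$. The balls of radius $W_\infty$ about the $N_p$ Fekete points must carry all the mass. This gives $W_\infty\gtrsim p^{-1/2}$.

For the upper bound we sum discrepancies over scales, in the spirit of Laczkovich [La]. We use the Poincaré inequality
$$\int_B|f-f_B|\,d\mu_{\rm eq}\lesssim r\int_{CB}|\nabla f|\,d\mu_{\rm eq}$$
for Lipschitz $f$ and balls $B$ of radius $r$, where $f_B$ is the mean of $f$ on $B$. In case b) the gradient is horizontal, and the inequality is due to Jerison [J].

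For $k\le k_1$, let $(\chi_{k,i})$ be the family (3.6) for $S=Y$ and $t=t_k$, with ellipsoids $E_{k,i}$. At level $k_1+1$, use the single function $1$. Put
$$\mu_{k,i}:=\frac{\chi_{k,i}\,\mu_{\rm eq}}{\langle\mu_{\rm eq},\chi_{k,i}\rangle},\qquad\pi_k:=\sum_i\langle\nu_p,\chi_{k,i}\rangle\,\mu_{k,i}.$$
The probability measure $\mu':=\mu_{\rm eq}+\pi_0=\sum_i\langle\mu_p,\chi_{0,i}\rangle\mu_{0,i}$ satisfies $W_\infty(\mu_p,\mu')\lesssim\sqrt{t_0}$. If $C_0$ is large, Theorem 1.5 a) and (3.8) give $\mu'\ge\frac12\mu_{\rm eq}$. Moreover $\pi_{k_1+1}=0$, and
$$\pi_k-\pi_{k+1}=\sum_{i,j}\langle\nu_p,\chi_{k,i}\chi_{k+1,j}\rangle\,(\mu_{k,i}-\mu_{k+1,j}).$$

By Theorem 1.5 a), each coefficient is $O(t_k^n\varepsilon(pt_k))$. When it is non-zero, the Poincaré inequality gives
$$|\langle\mu_{k,i}-\mu_{k+1,j},f\rangle|\lesssim t_k^{1/2-n}\int_{B_{k,i}}|\nabla f|\,d\mu_{\rm eq},$$
where $B_{k,i}$ is a ball of radius $C\sqrt{t_k}$ about the center of $E_{k,i}$. For each $k$ these balls have bounded overlap. Hence
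$$|\langle\mu'-\mu_{\rm eq},f\rangle|\lesssim\sum_k\sqrt{t_k}\,\varepsilon(pt_k)\int|\nabla f|\,d\mu_{\rm eq}\lesssim p^{-1/2}\int|\nabla f|\,d\mu_{\rm eq}.$$

Let $Z\subset Y$ be closed, let $Z_h$ be its closed $h$-neighborhood, and take $f:=\max(1-\operatorname{dist}(\cdot,Z)/h,0)$. If $h$ is a large multiple of $p^{-1/2}$, we obtain
$$\mu'(Z)+\tfrac12\int_{Z_h\setminus Z}f\,d\mu_{\rm eq}\le\langle\mu',f\rangle\le\mu_{\rm eq}(Z)+\int_{Z_h\setminus Z}f\,d\mu_{\rm eq}+\tfrac12\mu_{\rm eq}(Z_h\setminus Z).$$
So $\mu'(Z)\le\mu_{\rm eq}(Z_h)$ for every closed $Z$. By Strassen's theorem [St], this means $W_\infty(\mu',\mu_{\rm eq})\le h$. $\square$

**Proof of Proposition 1.4.** We construct two weights with a common Fekete configuration and different equilibrium measures. Write $\mathrm{MA}(u):=(\omega_0+dd^cu)^n$ and $\rho:=(\log p/p)^{1/2}$.

Let $0\le v\le1$ be a sum of $\asymp(r/\rho)^{2n}$ copies of a bump function, rescaled to size $\rho$, with disjoint supports in $E$. Then $\|v\|_{\gamma,E}\lesssim(r/\rho)^\gamma$, so it suffices to obtain $|\langle\nu_p,v\rangle|\gtrsim r^{2n}$. Put $g:=\eta'\rho^2v$, with $\eta'>0$ so small that $\pm dd^cg\le\omega_0/4$. Integration by parts gives
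$$|\langle\mathrm{MA}(g)-\mathrm{MA}(0),v\rangle|\ge\eta'\rho^2\int dv\wedge d^cv\wedge\omega_0^{n-1}\gtrsim r^{2n}. \tag{3.9}$$

Let $F$ be a Fekete configuration for the weight $0$. By (3.3) and the Schwarz lemma, its points are at mutual distance $\gtrsim p^{-1/2}$. Take disjoint coordinate balls $B_x$, $x\in F$, of radius $cp^{-1/2}$. Define $G(y):=\chi(\sqrt p\,|y-x|)\log(\sqrt p\,|y-x|)$ on $B_x$, and $G:=0$ elsewhere. Here $\chi$ is a cutoff supported in $[0,c)$ and equal to $1$ near $0$. Fix $\eta>0$ with $\eta\,dd^cG\ge-p\omega_0/4$.

Let $\vartheta$ be smooth, convex and non-decreasing, constant on $(-\infty,-1]$, and equal to the identity on $[0,\infty)$. Put
$$\phi:=p^{-1}\vartheta(pg+\eta G).$$
This function is smooth and $\omega_0$-p.s.h. It attains its minimum at every point of $F$. So $F$ is also a Fekete configuration for $\phi$.

We have $|\phi|\lesssim\rho^2$, which gives $\tau(E)\lesssim r^2$. Where $pg+\eta G\ge-1$, the distance to $F$ is $\gtrsim p^{-1/2-\eta'/\eta}$. Hence $\|\phi\|_{\mathscr C^2}\lesssim p^{2\eta'/\eta}$. Choose $\eta'/\eta$ small in terms of $\alpha$. Interpolation then gives $\|\phi\|_{\mathscr C^\alpha}\le1$ for large $p$.

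Finally, $\phi=g$ outside compact subsets of the balls $B_x$. By Stokes' formula, $\mathrm{MA}(\phi)$ and $\mathrm{MA}(g)$ have the same mass on each $B_x$. The oscillation of $v$ on $B_x$ is $O((\log p)^{-1/2})$. Therefore
$$|\langle\mathrm{MA}(\phi)-\mathrm{MA}(g),v\rangle|\lesssim r^{2n}(\log p)^{-1/2}.$$
By (3.9), one of the weights $0$ and $\phi$ has the required property. $\square$

**Remark 3.4.** Theorem 1.5 b) is false for $\gamma=2$. Take $K=\overline{\mathbb B}\subset\mathbb C^n$, and weight polynomials by $e^{-ps|z|^2}$ for $0\le s\le1$. Let $\Delta_p(s)$ be the maximal weighted Vandermonde determinant in the monomial basis.

Use the normalized measure of the sphere for $s=0$, and that of the ball for $s=1$. In both cases the monomials $z^I$, $|I|\le p$, are orthogonal. Their squared norms are comparable to $I!/(|I|+n-1)!$ and $I!/(2p)^{|I|+n}$ respectively. Both Bergman functions are therefore $O(N_p)$ on $K$. If $D$ is the Gram determinant, integration over $K^{N_p}$ and Hadamard's inequality give $N_p!\,D\le\Delta_p^2\le(CN_p)^{N_p}D$. By Stirling's formula,
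$$\frac1{pN_p}\log\frac{\Delta_p(0)}{\Delta_p(1)}=\frac1{2pN_p}\sum_{|I|\le p}\log\frac{(2p)^{|I|+n}}{(|I|+n-1)!}+O\Big(\frac1p\Big)=c+\frac{\log p}{4p}+O\Big(\frac1p\Big).$$

The function $\log\Delta_p(s)$ is convex, with derivative $-pN_p\langle\mu_{p,s},|z|^2\rangle$ almost everywhere. So the left side equals $\int_0^1\langle\mu_{p,s},|z|^2\rangle\,ds$. Corollary 1.3 is uniform in $s$ and identifies the constant $c$. We get
$$\int_0^1\langle\mu_{p,s}-\mu_{{\rm eq},s},|z|^2\rangle\,ds=\frac{\log p}{4p}+O\Big(\frac1p\Big),$$
and the integrand is $O(\log p/p)$. By Fatou's lemma, there is a fixed $s$ for which $\limsup\frac p{\log p}\operatorname{dist}_2(\mu_p,\mu_{\rm eq})>0$.

**Remark 3.5.** We do not claim that the power of $\log(pt/\lambda)$ in Theorem 1.5 a) is optimal. Also, when $\mu_{\rm eq}$ is carried by $bK$, we do not prove a lower bound matching Theorem 1.5 b) for Euclidean test functions. The lower bound in Theorem 1.6 b) concerns the Carnot–Carathéodory distance.
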